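\documentclass[10pt,letterpaper,journal]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{cite}
\usepackage{url}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{The Gaussian Completely Monotone Conjecture for Log-Concave Measures Holds After a Change of Time}
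\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gaussian completely monotone conjecture is false even for log-concave
measures. We prove that, for every log-concave measure on $\R^d$, it becomes
true at all orders after the substitution $t=\tau^\alpha$ with
$\alpha=1/(32\sqrt d)$. The same holds for Toscani's entropy-power conjecture.
The order $d^{-1/2}$ is optimal among all changes of time, and without
log-concavity no change of time works. Optimality comes from the uniform measure
on a Euclidean ball. In every dimension $d\ge3$, this measure violates the
original conjecture at every time and at infinitely many orders. We also bound
all time derivatives of the Fisher information of a log-concave measure with
dimension-free constants. The main arguments continue the entropy to complex
time along characteristics and identify branch points of the continuation.
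\end{abstract}

\section{Introduction}
\label{sec:introduction}

Write $P_t=e^{t\Delta/2}$ for the heat semigroup on $\R^d$. The entropy, Fisher
information, and entropy power of a probability measure $\mu$ with finite
variance evolve as
\begin{equation}
 \begin{gathered}
 \cH_\mu(t)=\int_{\R^d}P_t\mu\,\log P_t\mu\dd x,\\
 I_\mu(t)=\int_{\R^d}|\nabla\log P_t\mu|^2P_t\mu\dd x,\qquad
 \cN_\mu=e^{-2\cH_\mu/d}.
 \end{gathered}
\end{equation}
One has $I_\mu=-2\cH_\mu'$ and $0<I_\mu(t)\le d/t$. Cheng and Geng
\cite{ChengGeng2015} formulated the Gaussian completely monotone conjecture
(GCMC),
\begin{equation}
 (-1)^m\cH_\mu^{(m)}(t)\ge0,\qquad m\ge1,\quad t>0,
 \label{eq:gcmc}
\end{equation}
and Toscani \cite{Toscani2015} conjectured that
$(-1)^{m-1}\cN_\mu^{(m)}\ge0$. Both statements are now known to fail for
log-concave measures \cite{GuSellke2026,ZouLogConcave2026}. This leaves open
whether log-concavity forces any sign law that is valid at all orders.

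Our main result gives such a law. We call a probability measure log-concave if
it has a log-concave density on an affine subspace; point masses are included.

\begin{theorem}
\label{thm:main}
Let $\mu$ be log-concave on $\R^d$, and let $0<\alpha\le1/(32\sqrt d)$. Then,
for all $m\ge1$ and $\tau>0$,
\begin{align}
 (-1)^m\frac{\dd^m}{\dd\tau^m}\cH_\mu(\tau^\alpha)&\ge0,
 \label{eq:main-entropy}\\
 (-1)^{m-1}\frac{\dd^m}{\dd\tau^m}\cN_\mu(\tau^\alpha)&\ge0.
 \label{eq:main-power}
\end{align}
Moreover, there is a positive measure $\varrho$ on $[0,\infty)$ such that
\begin{equation}
 I_\mu(t)=\int\frac{t^{1/\alpha-1}}{(t^{1/\alpha}+\lambda)^2}
 \,\varrho(\mathrm d\lambda),\qquad t>0.
 \label{eq:representation}
\end{equation}
The order $d^{-1/2}$ is sharp. There is an absolute constant $C$ such that, for
$d\ge3$ and $\alpha>C/\sqrt d$, the uniform measure on a Euclidean ball violates
each of~\eqref{eq:main-entropy} and~\eqref{eq:main-power} for some $m$ and
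$\tau$.
\end{theorem}

Other changes of time do no better than powers. Call a smooth function
$\chi:(0,\infty)\to(0,\infty)$ an \emph{admissible clock} for a class of
measures if $(-1)^m(\cH_\mu\circ\chi)^{(m)}\ge0$ for every $m\ge1$ and every
$\mu$ in the class.

\begin{theorem}
\label{thm:ball}
\leavevmode
\begin{enumerate}
\item[(a)] Let $d\ge3$ and let $\mu$ be uniform on a Euclidean ball in $\R^d$.
For every $t>0$, one has $(-1)^m\cH_\mu^{(m)}(t)<0$ for infinitely many $m$.
\item[(b)] For $d\ge3$, every admissible clock for the log-concave measures on
$\R^d$ satisfies
\[
 0\le\frac{\tau\chi'(\tau)}{\chi(\tau)}\le\frac{C}{\sqrt d},\qquad\tau>0,
\]
where $C$ is an absolute constant.
\item[(c)] For $d\ge1$, every admissible clock for the compactly supported
probability measures on $\R^d$ is constant.
\end{enumerate}
\end{theorem}

The dimension has to enter only when all orders are required at once.

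\begin{theorem}
\label{thm:dimension-free}
For every log-concave $\mu$, in any dimension,
\begin{equation}
 |I_\mu^{(k)}(t)|\le(2k)!\,t^{-k}I_\mu(t),\qquad k\ge1,\quad t>0.
 \label{eq:gevrey}
\end{equation}
Consequently,~\eqref{eq:main-entropy} holds at order $m$ in every dimension
whenever $0<\alpha\le1/(6m)$.
\end{theorem}

Corollary~\ref{cor:no-transition} deduces that Gaussian denoising with a
log-concave prior has no phase transition of any finite order.

Sign questions for entropy derivatives go back to McKean \cite{McKean1966}, who
conjectured that Gaussians minimize the left side of~\eqref{eq:gcmc} at fixed
variance. By \cite{Wang2024}, his conjecture lies between Toscani's and GCMC.
The earlier positive results concern low orders. Costa's inequality
\cite{Costa1985} settles order two, and \cite{ChengGeng2015} reaches order four
in~\eqref{eq:gcmc} on the line. Under log-concavity, the entropy-power inequality
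is known at order three \cite{Toscani2015} and~\eqref{eq:gcmc} through order five
\cite{ZhangAnantharamGeng2018,Wang2025}.

Gu and Sellke \cite{GuSellke2026} disproved~\eqref{eq:gcmc} at order five with an
atomic measure and deduced that a log-concave counterexample exists. Zou, Fan,
Gao, and Wang disproved log-convexity of $I_\mu$ in dimensions $d\ge2$
\cite{ZouHexagonal2026}. They then constructed explicit log-concave
counterexamples to~\eqref{eq:gcmc}, using a separate oscillating density for each
large order \cite{ZouLogConcave2026}. That paper is our starting point.
Theorem~\ref{thm:ball}(a) shows that the ball is already a counterexample, and
Theorem~\ref{thm:main} determines, up to an absolute constant in the exponent,
the correction that the conjecture needs. We do not determine the first order at
which~\eqref{eq:gcmc} fails for log-concave measures, and we do not address
McKean's comparison in the new clock.

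Complex time has been used before for the scalar minimum mean-square error
(MMSE). Sufficient conditions for its real analyticity appear in \cite{GWSV2011}.
Zhang \cite{Zhang2026} analyzed the zero signal-to-noise limit through the moving
complex zeros of a backward heat flow. Section~\ref{sec:ball} uses the radial
version of these zeros. Lara Benitez \cite{LaraBenitez2026} continued the MMSE of
a finitely supported law to a sector whose aperture depends on the smallest atom.
His rare-atom construction is close in spirit to Theorem~\ref{thm:ball}(c). The
sector obtained here depends only on the dimension.

\noindent\textbf{\textit{Proof strategy.}}\
Let $V=-\log P_t\mu$. To pass from time $t$ to the complex time $t+h$, we move
the point of integration from $y$ to $y+h\nabla V(y)$. Along this characteristic,
the density is multiplied by an explicit nonzero factor and by the Laplace
transform of a centered quadratic observable of the posterior. Log-concavity
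bounds the variance of this observable by $d$. Hence no zero occurs for imaginary
$h$ with $|h|$ below a small multiple of $t/\sqrt d$, and $I_\mu$ has positive
real part on the corresponding sector. The map $\tau\mapsto\tau^\alpha$ sends the
slit plane into this sector, and Nevanlinna's representation gives all signs at
once.

For the ball, the density vanishes at the origin at a complex time of argument
$O(d^{-1/2})$. We show that every such zero is a singularity of the entropy. The
main point is to exclude cancellation against the other zeros of the density,
which we do by following them to $t=\infty$. Finally, we
prove~\eqref{eq:gevrey} by writing $I_\mu^{(k)}$ as a sum of contractions of
posterior cumulants over graphs with no cut vertex.

\section{The Complex-Time Calculation}
\label{sec:sector}

If $\mu^\lambda$ is the image of $\mu$ under $x\mapsto\lambda x$, $\lambda>0$,
then
\begin{equation}
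 \cH_{\mu^\lambda}(\lambda^2t)=\cH_\mu(t)-d\log\lambda.
 \label{eq:scaling}
\end{equation}
It is therefore enough to work near $t=2$. In this section $\mu$ is log-concave.
Pr\'ekopa's theorem and differentiation of the Gaussian convolution give
\begin{equation}
 0\preceq-\nabla^2\log P_t\mu\preceq t^{-1}\Id.
 \label{eq:hessian}
\end{equation}
Write $P_1\mu=e^{-U}$ and $P_2\mu=e^{-V}$, and set
\[
 \begin{gathered}
 p=\nabla V,\qquad A=\nabla^2V,\qquad a=\tr A,\\
 S=|p|^2-a,\qquad \avg{F}=\int Fe^{-V}\dd y.
 \end{gathered}
\]
Then $I_0:=I_\mu(2)=\avg{|p|^2}=\avg a$. We have
$S=-(\Delta-\nabla V\cdot\nabla)V$ and $0\preceq A\preceq\frac12\Id$, so the
integrated Bochner formula gives
\[
 \avg{S^2}=\avg{\tr A^2+p\cdot Ap}\le I_0.
\]
Since $|p|^2\le a+|S|$ and $\avg{a^2}\le dI_0/2$, it follows that
\begin{equation}
 \avg{|p|^2|S|}\le\bigl(\sqrt{d/2}+1\bigr)I_0.
 \label{eq:phase}
\end{equation}

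For fixed $y\in\R^d$, let $X$ have the posterior density proportional to
$e^{-U(x)-|x-y|^2/2}$. The symbols $\E$ and $\Var$ refer to this law.
Differentiation in $y$ and integration by parts in $x$ give
$p=y-\E X=\E\nabla U(X)$. With
\[
 W=X-\E X,\qquad R=\nabla U(X)-p,
\]
they also give $A=\Id-\E[W\otimes W]=\E[R\otimes W]$. By~\eqref{eq:hessian},
\[
 |\nabla U(x)-\nabla U(x')|^2\le(\nabla U(x)-\nabla U(x'))\cdot(x-x').
\]
Averaging over two independent copies of $X$ yields
\begin{equation}
 \E|R|^2\le a.
 \label{eq:R}
\end{equation}

The posterior has a log-concave density with respect to a Gaussian of identity
covariance. It therefore satisfies the inequalities of Brascamp and Lieb
\cite{BrascampLieb1976} and Harg\'e \cite{Harge2004}:
\begin{equation}
 \Var g(X)\le\E|\nabla g(X)|^2,\qquad
 \E\psi(W)\le\int\psi\dd\gamma.
 \label{eq:posterior}
\end{equation}
Here $g$ is smooth and may be complex valued, $\psi$ is convex, and $\gamma$ is
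the standard Gaussian measure. In particular,
\[
 Q=\tfrac12\bigl(|W|^2-d+a\bigr)
\]
satisfies $\E Q=0$ and $\Var Q\le d$.

For a time increment $h$, put $\varepsilon=h/(1+h)$ and
\begin{equation}
 \begin{gathered}
 \varphi_h=\E e^{\varepsilon Q},\qquad
 q_h=\varphi_h^{-1}\E[Re^{\varepsilon Q}],\\
 \omega_h=\varphi_h\,e^{B_h-hS/2},
 \end{gathered}
\end{equation}
where, in terms of the eigenvalues $a_1,\dots,a_d$ of $A$,
\begin{equation}
 B_h=\sum_{j=1}^d\sum_{k\ge2}(-1)^{k-1}h^k
 \left(\frac{1-a_j}{2}+\frac{a_j^k}{k}-\frac1{2k}\right).
 \label{eq:B}
\end{equation}
All these quantities depend on $y$. The dot product is extended bilinearly to
complex vectors.

\begin{lemma}[Heat flow along characteristics]
\label{lem:characteristics}
For $-1<h<1$,
\begin{equation}
 I_\mu(2+h)=\avg{\omega_h\,(p+q_h)\cdot(p+q_h)}.
 \label{eq:characteristics}
\end{equation}
\end{lemma}

\begin{proof}
The map $y\mapsto y_h=y+hp(y)$ has derivative $\Id+hA\succeq\frac12\Id$, so it is
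a diffeomorphism of $\R^d$. From $y-X=p-W$ and $y_h-X=(1+h)p-W$ we obtain
\[
 \frac{|y_h-X|^2}{2(1+h)}
 =\frac{|y-X|^2}{2}+\frac{h|p|^2}{2}-\frac{\varepsilon|W|^2}{2}.
\]
Substitution in $P_{2+h}\mu=P_{1+h}e^{-U}$ gives
\[
 P_{2+h}\mu(y_h)
 =\frac{e^{-V(y)-h|p|^2/2+\varepsilon(d-a)/2}}{(1+h)^{d/2}}\,\varphi_h.
\]
The same substitution in $-\nabla P_{2+h}\mu=P_{1+h}(e^{-U}\nabla U)$ gives
$-(\nabla\log P_{2+h}\mu)(y_h)=p+q_h$. Finally, expansion in powers of $h$ shows
that
\[
 \begin{aligned}
 &\log\det(\Id+hA)-\frac d2\log(1+h)+\frac{\varepsilon(d-a)}2\\
 &\qquad=\frac{ha}2+B_h.
 \end{aligned}
\]
Changing variables in the integral defining $I_\mu(2+h)$
proves~\eqref{eq:characteristics}.
\end{proof}

\begin{lemma}[Sector estimate]
\label{lem:sector}
The function $I_\mu$ extends holomorphically to
\[
 \Sigma_d=\bigl\{t+\ii v:\ t>0,\ |v|<t/(10\sqrt d)\bigr\},
\]
and on this sector
\begin{equation}
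 |I_\mu(t+\ii v)-I_\mu(t)|\le\tfrac34I_\mu(t).
 \label{eq:sector}
\end{equation}
\end{lemma}

\begin{proof}
We first estimate the right side of~\eqref{eq:characteristics} on the segment
$h=\ii\eta$, $|\eta|\le1/(5\sqrt d)$. There $|\varepsilon|\le|\eta|$ and
$0\le\re\varepsilon\le\eta^2$.

\textbf{\textit{Posterior estimates.}}
Let $0\le\theta\le1$. Since $2Q\le|W|^2$, the two inequalities
in~\eqref{eq:posterior} give
\[
 \begin{aligned}
 \Var e^{\theta\varepsilon Q}
 &\le\theta^2\eta^2\,\E\bigl[|W|^2e^{\eta^2|W|^2}\bigr]\\
 &\le\frac{\theta^2\eta^2d}{(1-2\eta^2)^{d/2+1}}
 \le\frac{\theta^2\eta^2d}{1-3d\eta^2}\le\frac{\theta^2}{22}.
 \end{aligned}
\]
As $Q$ is centered with variance at most $d$,
\[
 |\varphi_h-1|
 \le|\varepsilon|\int_0^1\bigl|\E[Qe^{\theta\varepsilon Q}]\bigr|\dd\theta
 \le\frac1{10\sqrt{22}}<0.022.
\]
Since $R$ is centered,~\eqref{eq:R} gives
\[
 |q_h|\le\frac{\sqrt a}{0.978\sqrt{22}}\le0.22\sqrt a.
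\]
Each parenthesis in~\eqref{eq:B} lies in $[0,\frac12]$, so
$|B_h|\le d\eta^2/(2-2|\eta|)\le1/40$. Thus
$|\varphi_he^{B_h}-1|\le0.05$. The factor $e^{-hS/2}$ has modulus one, and hence
\[
 |\omega_h|\le1.05,\qquad|\omega_h-1|\le0.05+\tfrac12|\eta||S|.
\]

\textbf{\textit{Averaging.}}
By Cauchy--Schwarz and~\eqref{eq:phase}, the right side
of~\eqref{eq:characteristics} differs from $I_0$ by at most
\[
 \begin{aligned}
 &\avg{|\omega_h|\bigl(2|p||q_h|+|q_h|^2\bigr)}+\avg{|\omega_h-1||p|^2}\\
 &\quad\le\Bigl(1.05\,(0.44+0.22^2)+0.05
 +\frac{\sqrt{d/2}+1}{10\sqrt d}\Bigr)I_0\\
 &\quad\le(0.513+0.05+0.171)I_0<\tfrac34I_0.
 \end{aligned}
\]

\textbf{\textit{Holomorphy.}}
By~\eqref{eq:posterior}, $\E e^{|W|^2/4}$ is bounded uniformly in $y$. Hence
$\varphi_h$ and $\E[Re^{\varepsilon Q}]$ are holomorphic and uniformly bounded on
a neighborhood of the segment that does not depend on $y$. By Cauchy's estimate,
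on a sufficiently thin rectangle around the segment one has $|\varphi_h|\ge1/2$
for every $y$. On such a rectangle the integrand in~\eqref{eq:characteristics} is
bounded by a constant times $e^{|p|^2/4}$. This bound is integrable by Jensen's
inequality, because $p=y-\E X$ is a conditional mean of the standard Gaussian
noise added between times $1$ and $2$.

Thus~\eqref{eq:characteristics} continues $I_\mu$ to a thin rectangle around the
vertical segment through $2$. By~\eqref{eq:scaling}, the same holds at every
$t>0$, for the segment $|v|\le t/(10\sqrt d)$. Two overlapping rectangles meet in
a rectangle that contains a real interval, so their continuations agree. This
proves the lemma.
\end{proof}

\section{Branch Points and Completion of the Proof}
\label{sec:ball}

Let $\B$ be the unit ball of $\R^d$, put $n=d/2$, and define the entire functions
\begin{equation}
 F(\rho,s)=\int_{\B}e^{\rho x_1-s|x|^2/2}\dd x,\qquad L(s)=F(0,s).
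\end{equation}
The function $F$ is even in $\rho$, and $s$ will stand for $1/t$.

\begin{lemma}[Zeros at the origin]
\label{lem:zeros}
The function $L$ has zeros, and all of them are simple and nonreal. If $d\ge3$,
it has zeros of arbitrarily large real part. It then also has a zero $s_d$ with
$\re s_d>0$ and $|\arg s_d|\le C/\sqrt d$, where $C$ is absolute.
\end{lemma}

\begin{proof}
Up to a positive factor, $L(s)=\int_0^1q^{n-1}e^{-sq/2}\dd q$. This integral is
positive for real $s$ and satisfies $sL'+nL=e^{-s/2}$. Its zeros are therefore
nonreal and simple. For nonreal $\lambda$, the equation $L(2\lambda)=0$ is
equivalent to $\Gamma(n,\lambda)=\Gamma(n)$, where $\Gamma(n,\lambda)$ is the
upper incomplete gamma function.

For fixed $n$, one has $\Gamma(n,\lambda)\sim\lambda^{n-1}e^{-\lambda}$ as
$\lambda\to\infty$ in $|\arg\lambda|\le3\pi/4$ \cite[\S8.11]{DLMF}. Put
\[
 \lambda_j=2\pi\ii j+(n-1)\log(2\pi\ii j)-\log\Gamma(n).
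\]
As $j\to+\infty$ through the integers,
$\Gamma(n,\lambda_j+w)/\Gamma(n)\to e^{-w}$ locally uniformly. Hurwitz's theorem
gives zeros of $L$ at $2\lambda_j+o(1)$. Their real parts tend to $+\infty$ when
$n>1$.

As $n\to\infty$, the function $1-\Gamma(n,n+\sqrt n\,z)/\Gamma(n)$ converges
locally uniformly on $\C$ to the Gaussian distribution function $\Phi(z)$.
Indeed, its derivative converges by Stirling's formula, and its value at zero
converges by the central limit theorem. The entire function $\Phi$ has finite
order. It is nonconstant and tends to $1$ along the positive axis, so it is not
the exponential of a polynomial. Hence it has a zero $z_0$. Hurwitz's theorem now
gives a zero of $L$ at $2n+2\sqrt n\,(z_0+o(1))$. This proves the last assertion
for large $d$, and enlarging $C$ covers the remaining $d\ge3$.
\end{proof}

The next lemma allows us to work with finitely many zeros of $F(\cdot,s)$.

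\begin{lemma}[Confinement of zeros]
\label{lem:confinement}
Let $D\subset\C$ be a bounded open disk. Uniformly for $s\in D$, one has
$F(\rho,s)/F(\rho,0)\to e^{-s/2}$ as $\rho\to+\infty$. There are arbitrarily
large $r$ such that $F(\rho,s)\ne0$ whenever $s\in D$ and either $|\rho|=r$ or
$\rho\in[r,\infty)$. Finally, all zeros of $F(\cdot,s)$ are simple for $s=0$, and
for all but countably many $s\in\C$.
\end{lemma}

\begin{proof}
Integration over $x_2,\dots,x_d$ gives
\[
 \begin{aligned}
 &F(\rho,s)-e^{-s/2}F(\rho,0)\\
 &\qquad=\int_{-1}^1e^{\rho x}(1-x^2)^{(d+1)/2}k(x,s)\dd x
 \end{aligned}
\]
with $k$ entire. After $\lceil n\rceil+1$ integrations by parts, this is
$O(e^{|\re\rho|}|\rho|^{-n-1})$, uniformly on $D$. On the other hand,
$F(\ii z,0)=(2\pi)^nz^{-n}J_n(z)$. For large $z$ with $\re z\ge0$, the Bessel
function satisfies \cite[\S10.17]{DLMF}
\[
 J_n(z)=\sqrt{\frac2{\pi z}}
 \left[\cos\Bigl(z-\frac{(d+1)\pi}4\Bigr)
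 +O\Bigl(\frac{e^{|\im z|}}{|z|}\Bigr)\right].
\]
Using evenness, we get $|F(\rho,0)|\ge c_de^{|\re\rho|}|\rho|^{-n-1/2}$ with
$c_d>0$, both for large real $\rho$ and on the circles
$|\rho|=(j+(d+1)/4)\pi$ with $j$ a large integer. Thus
$F(\rho,s)/F(\rho,0)\to e^{-s/2}$ along these sets, which proves the first two
assertions.

The zeros of $z^{-n}J_n(z)$ are simple. Take $D\ni0$ and $r$ as above. By the
residue theorem, the zeros of $F(\cdot,s)$ in $|\rho|<r$ are the roots of a monic
polynomial whose coefficients are holomorphic on $D$. Its discriminant is nonzero
at $s=0$, so it vanishes only on a discrete set. Letting $D$ and $r$ increase
along a sequence proves the last assertion.
\end{proof}

For $\kappa\ge0$, let $\mu_\kappa$ have density $e^{\kappa|x|^2/2}/L(-\kappa)$ on
$\B$. Thus $\mu_0$ is the uniform measure.

\begin{lemma}[Branch points]
\label{lem:branch}
Suppose that $F(\cdot,-\kappa)$ has only simple zeros, that $\re s_0>0$, and that
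$L(s_0-\kappa)=0$. Then $\cH_{\mu_\kappa}$ cannot be continued analytically from
the positive axis to $1/s_0$ along any path in the open right half-plane.
\end{lemma}

\begin{proof}
Put $f(\rho,s)=F(\rho,s-\kappa)/L(-\kappa)$, so that
\[
 P_{1/s}\mu_\kappa(x)=\Bigl(\frac s{2\pi}\Bigr)^ne^{-s|x|^2/2}f(s|x|,s),
 \qquad s>0.
\]
For $\rho\in\C$ and $\re s>0$, define
\[
 \begin{aligned}
 g(\rho,s)&=|\mathbb S^{d-1}|\,(2\pi s)^{-n}e^{-\rho^2/(2s)},\\
 M(\rho,s)&=\int_0^\rho v^{d-1}g(v,s)f(v,s)\dd v.
 \end{aligned}
\]
In polar coordinates, $\cH_{\mu_\kappa}(1/s)$ is the sum of $n\log s$, an affine
function of $s$, and
\[
 \cG(s)=\int_0^\infty\partial_\rho M(\rho,s)\log f(\rho,s)\dd\rho.
\]
Suppose, for a contradiction, that $\cG$ continues analytically to $s_0$ along a
path in the right half-plane.

\textbf{\textit{Separating the zeros.}}
Choose a disk $D$ centered at $0$ that contains the path, and let
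$D_+=D\cap\{\re s>0\}$. Take a large $r$ from Lemma~\ref{lem:confinement},
applied to $D-\kappa$. On $[r,\infty)\times D$, the function $\log f$ has a
branch that is holomorphic in $s$, real for real $s$, and $O(\rho)$. The part of
$\cG$ with $\rho\ge r$ is therefore holomorphic on $D_+$.

Let $\zeta_j(s)$ be the finitely many zeros of $f(\cdot,s)$ in $|\rho|<r$,
counted with multiplicity. Then
\begin{equation}
 f(\rho,s)=e^{\Theta(\rho,s)}\prod_j\bigl(\rho-\zeta_j(s)\bigr),
 \label{eq:factorization}
\end{equation}
with $\Theta$ holomorphic near $\{|\rho|\le r\}\times D$. For real $s>0$, no
$\zeta_j$ lies on $[0,r]$. Choose $\log(\rho-\zeta_j)$ continuous on this
interval and principal at $\rho=r$. Normalize $\Theta$ so that the logarithms of
the two sides of~\eqref{eq:factorization} agree. Suppressing $s$ and integrating
by parts gives
\[
 \begin{aligned}
 &\int_0^r\partial_\rho M(\rho)\log(\rho-\zeta)\dd\rho
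 =M(\zeta)\log(-\zeta)\\
 &\quad+\bigl(M(r)-M(\zeta)\bigr)\log(r-\zeta)
 -\int_0^r\frac{M(\rho)-M(\zeta)}{\rho-\zeta}\dd\rho.
 \end{aligned}
\]
The second line is holomorphic in $(\zeta,s)\in\{|\zeta|<r\}\times D_+$. By the
residue theorem, its sum over $\zeta=\zeta_j(s)$ is holomorphic on $D_+$.
Consequently, $\cG$ differs by a holomorphic function on $D_+$ from
\begin{equation}
 \Psi(s)=\sum_jM(\zeta_j(s),s)\log(-\zeta_j(s)).
\end{equation}

\textbf{\textit{Monodromy.}}
Let $\cZ\subset D$ be the set where two of the $\zeta_j$ coincide. It is the zero
set of a holomorphic discriminant and does not contain $0$, so it is discrete.
Since $f$ is even in $\rho$, no $\zeta_j$ vanishes outside $\cZ$. Thus each
$\zeta_j$ and each $\log(-\zeta_j)$ continues along every path in
$D_+\setminus\cZ$.

After a small perturbation, the given path starts at a real point $s_1\notin\cZ$
and avoids $\cZ$ until its endpoint. Form a loop by following it almost to $s_0$,
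circling $s_0$ once counterclockwise, and retracing the path. The germ $\cG$
returns to itself, and hence so does $\Psi$. The loop permutes the zeros, and the
logarithm attached to $\zeta_j$ afterward is $\log(-\zeta_j)+2\pi\ii k_j$ for
some integer $k_j$. Therefore
\[
 \sum_jk_jM(\zeta_j(s),s)=0\qquad\text{near }s_1.
\]
By Lemma~\ref{lem:zeros}, $s_0$ is a simple zero of $f(0,\cdot)$. Setting
$\rho=0$ in~\eqref{eq:factorization} shows that $\sum_jk_j=1$.

The zeros occur in pairs $\pm\zeta$, and $M(-\rho,s)=(-1)^dM(\rho,s)$. Keeping
one zero from each pair, we obtain
\begin{equation}
 \sum_jc_jM(\zeta_j(s),s)=0
 \label{eq:relation}
\end{equation}
with integers $c_j$ whose sum is odd. In particular, some $c_j$ is nonzero.

\textbf{\textit{Excluding cancellation.}}
In the variable $s$, the function $g$ solves the radial heat equation and $f$
solves the backward radial heat equation. Hence
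\[
 \partial_sM=\tfrac12\rho^{d-1}(f\,\partial_\rho g-g\,\partial_\rho f).
\]
Both $f$ and $\partial_\rho M$ vanish at $\zeta_j$.
Differentiating~\eqref{eq:relation} therefore gives
\[
 \sum_jc_j\,\zeta_j(s)^{d-1}\,\partial_\rho f(\zeta_j(s),s)\,
 e^{-\zeta_j(s)^2/(2s)}=0.
\]
Continue this identity within $D_+\setminus\cZ$ to points near $s=0$. The zeros
are holomorphic, simple, and nonzero in a neighborhood of $0$, and the retained
ones have distinct squares $w_j=\zeta_j(0)^2$. The identity takes the form
\[
 \sum_jc_jb_j(s)e^{-w_j/(2s)}=0,
\]
where each $b_j$ is holomorphic at $0$ and $b_j(0)\ne0$. Let $s\to0$ along a ray
in $D_+$ on which the numbers $\re(w_j/s)$ are distinct. Among the terms with
$c_j\ne0$, one dominates all the others. This contradiction proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
For~(a), translation and scaling reduce the claim to $\mu=\mu_0$. Suppose that
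only finitely many signs fail at $t_0>0$. Then the Taylor series of
$w\mapsto\cH_\mu(t_0-w)$ has eventually nonnegative coefficients. By
Lemma~\ref{lem:sector}, $\cH_\mu$ is analytic on $(0,\infty)$, so Pringsheim's
theorem shows that the radius of convergence is at least $t_0$. (This step is
analogous to the backward propagation in \cite{GuSellke2026}.) Thus $\cH_\mu$ is
holomorphic on
\[
 \{|t-t_0|<t_0\}=\{\re(1/t)>1/(2t_0)\}.
\]
By Lemma~\ref{lem:zeros}, this disk contains the reciprocal of a zero of $L$.
This contradicts Lemma~\ref{lem:branch} with $\kappa=0$.

For~(b) and~(c), let $\kappa$ and $s_0$ be as in Lemma~\ref{lem:branch}, and put
$\theta=|\arg s_0|\in(0,\pi/2)$. We claim that every clock $\chi$ admissible for
$\delta_0$ and for all dilates of $\mu_\kappa$ satisfies
\begin{equation}
 0\le\tau\chi'(\tau)/\chi(\tau)\le2\theta/\pi.
 \label{eq:clock}
\end{equation}
Since $\cH_{\delta_0}(t)=-n\log(2\pi et)$, the function $\ell=\log\chi$ has a
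completely monotone derivative. This gives the lower bound. By Bernstein's
theorem, $\ell$ and every $\cH_{\mu_\kappa^\lambda}\circ\chi$ extend
holomorphically to the right half-plane. We may assume that $\ell$ is
nonconstant.

Suppose that $|\im\ell|>\theta$ at some point, which we may choose with
$\ell'\ne0$. Join the positive axis to this point by a path avoiding the zeros of
$\ell'$, and stop when $|\im\ell|$ first equals $\theta$. The map $\chi=e^\ell$
is locally invertible along the stopped path and sends it into the right
half-plane. Hence every $\cH_{\mu_\kappa^\lambda}$ continues analytically along
the image path. For a suitable $\lambda$, the endpoint of the image is
$\lambda^2/s_0$ or its conjugate. This contradicts~\eqref{eq:scaling} and
Lemma~\ref{lem:branch}, which applies also to $\bar s_0$.

It follows that $\exp(\pi\ell/(2\theta))$ maps the right half-plane into itself.
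The Schwarz--Pick lemma now gives~\eqref{eq:clock}.

Taking $\kappa=0$ and $s_0=s_d$ proves~(b). For~(c), fix a zero $s_*$ of $L$ and
take $s_0=s_*+\kappa$. Let $\kappa\to\infty$ with $-\kappa$ outside the countable
exceptional set of Lemma~\ref{lem:confinement}. Then $\theta\to0$,
and~\eqref{eq:clock} forces $\chi'=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Extend $\cH_\mu$ to $\Sigma_d$ as a primitive of $-I_\mu/2$. For
$t+\ii v\in\Sigma_d$ with $v>0$,
\[
 -\im\cH_\mu(t+\ii v)=\frac12\int_0^v\re I_\mu(t+\ii v')\dd v'.
\]
By~\eqref{eq:sector} and $I_\mu(t)\le d/t$, this quantity lies in
$(0,\sqrt d/10)$. In particular, $0<\arg\cN_\mu(t+\ii v)<1/5$.

Since $\pi/(32\sqrt d)<\arctan(1/(10\sqrt d))$, the map $w\mapsto w^\alpha$ sends
$\C\setminus(-\infty,0]$ into $\Sigma_d$. Both $-\cH_\mu(w^\alpha)$ and
$\cN_\mu(w^\alpha)$ are therefore holomorphic on the slit plane and real on
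$(0,\infty)$, and both map the upper half-plane into itself. By Nevanlinna's
representation \cite[Ch.~6]{SSV2012}, the derivative of any such function has the
form
\[
 b+\int_{[0,\infty)}\frac{\sigma(\mathrm d\lambda)}{(w+\lambda)^2},
 \qquad b\ge0,\quad\sigma\ge0.
\]
This is completely monotone on $(0,\infty)$, which
proves~\eqref{eq:main-entropy} and~\eqref{eq:main-power}. For the entropy, the
derivative is $\frac\alpha2\tau^{\alpha-1}I_\mu(\tau^\alpha)\le\alpha d/(2\tau)$.
Hence $b=0$, and~\eqref{eq:representation} holds with $\varrho=2\sigma/\alpha$.

For sharpness, let $d\ge3$ and suppose that~\eqref{eq:main-entropy} holds for one
ball, for all $m$ and $\tau$. By~\eqref{eq:scaling} it holds for all balls, and
it always holds for $\delta_0$. Then~\eqref{eq:clock} with $s_0=s_d$ gives
$\alpha\le C/\sqrt d$. If instead~\eqref{eq:main-power} holds for all $m$ and
$\tau$, then the derivative and the reciprocal of $\cN_\mu(\tau^\alpha)$ are both
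completely monotone. So is their product, which gives~\eqref{eq:main-entropy} and
the same bound on $\alpha$.
\end{proof}

\section{Dimension-Free Estimates}
\label{sec:dimension-free}

We return to the notation of Section~\ref{sec:sector}. For tensors, $|\cdot|$ and
the dot denote the Hilbert--Schmidt norm and scalar product. A \emph{flattening}
of a symmetric tensor of order $i+j$, with $i,j\ge1$, is the associated linear
map $(\R^d)^{\otimes i}\to(\R^d)^{\otimes j}$.

Dimension-free estimates for cumulants and Appell polynomials appear in recent
work on the Kannan--Lov\'asz--Simonovits conjecture \cite{BKL2026,BK2026} and on
sampling \cite{CCLZ2026}. The next lemma is an estimate of this type. We prove it
because we need every flattening, with explicit constants.

\begin{lemma}[Cumulant bounds]
\label{lem:cumulants}
For $k\ge2$ and $y\in\R^d$, every flattening of $\nabla^kV(y)$ has operator norm
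at most $(k-1)!$. Moreover, $|\nabla^kV|\le(k-1)!\sqrt a$.
\end{lemma}

\begin{proof}
Let $\Lambda(\xi)=\log\E e^{\xi\cdot X}$, and define symmetric tensors $\cA_k(x)$
by the formal expansion
\[
 e^{\xi\cdot x-\Lambda(\xi)}=\sum_{k\ge0}\cA_k(x)\cdot\xi^{\otimes k}.
\]
Then $\cA_0=1$ and $\E\cA_k(X)=0$ for $k\ge1$. For symmetric $T$, one has
$\partial_l(\cA_k\cdot T)=\cA_{k-1}\cdot T(e_l,\cdot)$. Induction with the first
inequality in~\eqref{eq:posterior} gives
\begin{equation}
 \E(\cA_k(X)\cdot T)^2\le|T|^2.
 \label{eq:appell}
\end{equation}
This extends to all $T$ by symmetrization. Thus $K_{ij}=\E[\cA_i\otimes\cA_j]$
has operator norm at most one. Also,
\[
 e^{\Lambda(\xi+\xi')-\Lambda(\xi)-\Lambda(\xi')}
 =1+\sum_{i,j\ge1}K_{ij}\cdot\bigl(\xi^{\otimes i}\otimes(\xi')^{\otimes j}\bigr).
\]
Take logarithms and compare the terms of bidegree $(i,j)$. Up to symmetrization
in each of the two groups of slots, $\nabla^{i+j}\Lambda(0)/(i!\,j!)$ equals
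\[
 \sum_{l\ge1}\frac{(-1)^{l-1}}{l}
 \sum_{\substack{i_1+\dots+i_l=i\\j_1+\dots+j_l=j}}
 K_{i_1j_1}\otimes\dots\otimes K_{i_lj_l},
\]
where all indices are positive. Symmetrization is an orthogonal projection. The
$(i,j)$ flattening of $\nabla^{i+j}\Lambda(0)$ therefore has norm at most
\[
 i!\,j!\sum_{l\ge1}\frac1l\binom{i-1}{l-1}\binom{j-1}{l-1}=(i+j-1)!,
\]
by Vandermonde's identity. Since
\[
 V(y+\xi)=V(y)+y\cdot\xi+\tfrac12|\xi|^2-\Lambda(\xi),
\]
this proves the first assertion for $k\ge3$. The case $k=2$ follows
from~\eqref{eq:hessian}.

Next, $\nabla V(y+\xi)=\E[\nabla U(X)e^{\xi\cdot X-\Lambda(\xi)}]$ gives
\[
 \nabla^kV=(k-1)!\,\E[R\otimes\cA_{k-1}],\qquad k\ge2.
\]
The dual form of~\eqref{eq:appell} is $|\E[g\cA_{k-1}]|^2\le\E g^2$. Applying it
to each coordinate of $R$ and using~\eqref{eq:R} proves the second assertion.
\end{proof}

The recursion in the next proof is a tensor form of the scalar recursion of
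Ledoux \cite{Ledoux2016}; see \cite{Nguyen2023} for a related multivariate
formula. The bound for each graph follows the method that Mingo and Speicher
\cite{MingoSpeicher2012} used for graphs of matrices.

\begin{proof}[Proof of Theorem~\ref{thm:dimension-free}]
Write $P_t\mu=e^{-V_t}$. Call a connected loopless multigraph a \emph{block} if
it has at least two edges and no cut vertex. Each vertex $v$ of a block has
degree $k_v\ge2$. For a block $G$, let $[G]$ be the function obtained by placing
$\nabla^{k_v}V_t$ at each vertex $v$ and contracting along the edges. Give $G$
the weight $w(G)=\prod_v(k_v-1)!$.

\textbf{\textit{One block.}}
We claim that, at $t=2$,
\begin{equation}
 |[G]|\le w(G)\,a.
 \label{eq:block}
\end{equation}
By the $st$-numbering theorem \cite{LEC1967}, the vertices of a block can be
ordered so that every vertex other than the first and the last has both an
earlier and a later neighbor. Perform the contraction in this order. The tensor
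at the first vertex is a vector in a tensor power of $\R^d$. Each intermediate
vertex acts by a flattening on the slots that join it to earlier vertices, and by
the identity on the other slots. The result is paired with the tensor at the last
vertex. In Lemma~\ref{lem:cumulants}, use the Hilbert--Schmidt bound at the two
ends and the operator bound elsewhere. This gives~\eqref{eq:block}.

\textbf{\textit{Differentiation.}}
By Lemma~\ref{lem:cumulants} and scaling, each spatial derivative of $V_t$ of
order at least two is bounded, locally uniformly in $t$. Also, $\nabla V_t$ grows
at most linearly and $P_t\mu$ has exponential tails. These bounds justify
differentiation under the integral and integration by parts. For a polynomial
$\phi$ in these derivatives, we obtain
\[
 \begin{gathered}
 -\frac{\dd}{\dd t}\int\phi\,e^{-V_t}=\int(\cD\phi)\,e^{-V_t},\\
 \cD=-\partial_t+\tfrac12\Delta-\nabla V_t\cdot\nabla.
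 \end{gathered}
\]
The operator $\cD$ obeys the product rule
\[
 \cD(\phi\psi)=\psi\cD\phi+\phi\cD\psi+\nabla\phi\cdot\nabla\psi.
\]
Let $\partial_J$ be a product of coordinate derivatives labeled by a finite
nonempty set $J$. The equation
$\partial_tV_t=\frac12(\Delta V_t-|\nabla V_t|^2)$ gives
\[
 \cD\,\partial_JV_t=\frac12\sum_{\emptyset\ne K\subsetneq J}
 \nabla\partial_KV_t\cdot\nabla\partial_{J\setminus K}V_t.
\]
Hence $\cD[G]$ is a sum of terms $[G']$ of two kinds. In the first, an edge is
added between an unordered pair of distinct vertices, with coefficient $1$. In
the second, a vertex $v$ is replaced by two vertices $v',v''$ joined by a new
edge, with coefficient $\frac12$. Here $v'$ receives a nonempty proper subset of
the edges at $v$, and $v''$ receives the rest.

Both operations produce blocks. This is clear for the first. For the second,
deleting an old vertex $u\ne v$ leaves a graph that contracts along $v'v''$ to
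the connected graph $G-u$. Deleting $v'$ leaves the connected graph $G-v$ with
$v''$ attached to it, and the case of $v''$ is symmetric.

\textbf{\textit{Summation.}}
If $G$ has $m$ edges, then $\sum_vk_v=2m$. The sum of $w(G')/w(G)$ over the terms
of $\cD[G]$, counted with their coefficients, is
\[
 \begin{aligned}
 &\sum_{\{u,v\}}k_uk_v+\frac12\sum_v\sum_{i=1}^{k_v-1}
 \binom{k_v}{i}\frac{i!\,(k_v-i)!}{(k_v-1)!}\\
 &\qquad=\sum_{\{u,v\}}k_uk_v+\sum_v\binom{k_v}2=\binom{2m}2.
 \end{aligned}
\]
Now $I_\mu(t)=\int\Delta V_t\,e^{-V_t}$, and $\cD\Delta V_t=|\nabla^2V_t|^2$
corresponds to the block with two parallel edges, which has weight one. By
induction, $(-1)^kI_\mu^{(k)}$ is the integral against $e^{-V_t}$ of a positive
combination of terms $[G]$ with $k+1$ edges. Their total weight is
\[
 \prod_{m=1}^k\binom{2m}2=\frac{(2k)!}{2^k}.
\]
Thus~\eqref{eq:block} gives $|I_\mu^{(k)}(2)|\le(2k)!\,2^{-k}I_\mu(2)$, and
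scaling proves~\eqref{eq:gevrey}.

\textbf{\textit{Change of time.}}
Let $\alpha m\le1/6$. By scaling, it suffices to prove~\eqref{eq:main-entropy} at
$\tau=1$. Put $e_j=(-1)^j\cH_\mu^{(j)}(1)/j!$. Then $e_1>0$,
and~\eqref{eq:gevrey} gives $|e_j|\le e_1(2j-2)!/j!$. The coefficients of
\[
 b(x)=1-(1-x)^\alpha=\sum_{k\ge1}b_kx^k
\]
are $b_k=(\alpha/k)\prod_{1\le i<k}(1-\alpha/i)$. Hence $0\le b_k\le\alpha/k$ and
$b_m\ge5\alpha/(6m)$. From $(b^j)'=jb^{j-1}b'$ we obtain
\[
 0\le[x^m]\,b^j\le\frac jm\,\alpha^j\binom{m-1}{j-1}
 \le\frac\alpha m\,\frac{j(\alpha m)^{j-1}}{(j-1)!}.
\]
The left side of~\eqref{eq:main-entropy} at $\tau=1$, divided by $m!$, is
therefore
\[
 \begin{aligned}
 \sum_{j=1}^me_j\,[x^m]\,b^j
 &\ge\frac{e_1\alpha}m\Bigl(\frac56-\sum_{l\ge1}\binom{2l}l6^{-l}\Bigr)\\
 &=\frac{e_1\alpha}m\Bigl(\frac{11}6-\sqrt3\Bigr)>0.
 \end{aligned}
\]
This completes the proof.
\end{proof}

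The factor $(2k)!$ in~\eqref{eq:gevrey} cannot be replaced by $C^kk!$ with $C$
absolute. Such a bound would continue $I_\mu$ to a sector independent of $d$,
contrary to Lemmas~\ref{lem:zeros} and~\ref{lem:branch}.

For general priors, the normalized MMSE can develop a jump as the dimension grows
\cite{MerhavGuoShamai2010}. Log-concavity excludes a jump in any derivative.

\begin{corollary}[Absence of phase transitions]
\label{cor:no-transition}
Let $\mu_j$ be log-concave on $\R^{d_j}$. Let $\mathsf m_j(t)$ be the MMSE per
coordinate for estimating a sample from $\mu_j$ in additive Gaussian noise of
covariance $t\,\Id$. A subsequence of $(\mathsf m_j)$ converges, together with
all derivatives, locally uniformly on $(0,\infty)$. In particular, every
pointwise limit of the $\mathsf m_j$ is infinitely differentiable on
$(0,\infty)$.
\end{corollary}

\begin{proof}
The posterior covariance at time $t$ is $t\,\Id-t^2\nabla^2V_t$, so
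$\mathsf m_j(t)=t-t^2I_{\mu_j}(t)/d_j$. By~\eqref{eq:gevrey},
$|I_{\mu_j}^{(k)}(t)|/d_j\le(2k)!\,t^{-k-1}$ for all $j$ and all $k\ge0$. The
Arzel\`a--Ascoli theorem and a diagonal argument give the claim.
\end{proof}

\noindent\textbf{Disclosure on the use of generative AI.}
This paper, including its proofs, was produced by an AI system. No step relies on
a computer calculation.

\end{document}
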